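# Bootstrapping Whittle estimators uniformly across the long-memory phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreiss and Paparoditis proved that a hybrid frequency domain bootstrap is consistent for misspecified Whittle estimators. They assumed short memory, eight moments, a Gaussian limit at rate $\sqrt n$, and block lengths with $b^3/n\to0$. We modify their procedure and prove consistency for nonlinear series with any unknown memory parameter $d\in(-1/2,3/4)$. Four moments suffice, and every block length with $b\to\infty$ and $b/n\to0$ is allowed. In this range the estimator has three limit regimes with different rates, and one limit is non-Gaussian. A single bootstrap is consistent in all three, uniformly in $d$ through the transition. We also show that the original procedure does not have this range of validity.

## 1. Introduction

### Previous results

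Kreiss and Paparoditis [KP, Theorem 4.1], building on [MPK], combine independent exponential periodogram multipliers with a variance correction computed from blocks. They prove consistency in Kolmogorov distance under the assumptions listed in the abstract.

Yu, Kaiser and Nordman [YKN] showed that subsampling estimates the variance of a spectral mean under essentially the conditions needed for its central limit theorem. They used this to weaken the moment and block assumptions of the hybrid bootstrap. This theory, like its spatial [BNB] and functional [RKP] versions, concerns short memory and Gaussian limits.

Under long memory, Kim and Nordman [KN] justify a bootstrap for asymptotically normal Whittle estimators of linear processes. Hidalgo [Hi] treats regression and specification tests. Bai and Taqqu [BT] justify subsampling for a fixed Gaussian or Gaussian-subordinated process.

When long memory and misspecification occur together, the limit depends on the difference $\Delta$ between the true and pseudo-true memory parameters. The rate $\sqrt n$ is lost at $\Delta=1/4$, and normality is lost for $\Delta>1/4$. Chen and Deo [CD] proved this for Gaussian series. Martin, Nadarajah and Poskitt [MNP] extended it to stationary linear series with conditionally homoscedastic martingale innovations. For correctly specified nonstationary or nonlinear series, see [VR, Sh].

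### What is new

To my knowledge, Theorem 1 is the first bootstrap theorem for Whittle estimators with any of the following properties.

1. It allows nonlinearity, misspecification and fractional integration together, including antipersistence and the nonstationary range $1/2\le d<3/4$.
2. It covers the critical and non-Gaussian regimes, without using the regime or the rate of convergence.
3. It holds uniformly in $d$ across $\Delta=1/4$.

The limit laws of the estimator are derived rather than assumed. The use of subsampling to reduce moment conditions under short memory is due to [YKN].

Proposition 2 shows that the procedure of [KP] has to be changed. It fails under strong dependence. Even for white noise, it can fail when $b=n^\gamma$ with $\gamma>1/2$.

## 2. Setting and results

We write $|\cdot|$ for Euclidean, $\ell^2$ and Hilbert–Schmidt norms, and $\|\cdot\|_r$ for the $L^r(P)$ norm. Put $\rho(\lambda)=|1-e^{i\lambda}|$ and
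$$\mu(\phi)=\frac1\pi\int_0^\pi\phi(\lambda)\,d\lambda,\qquad \mu_k(\phi)=\frac2k\sum_{j=1}^{\lfloor k/2\rfloor}\phi(\lambda_j),\qquad \lambda_j=\frac{2\pi j}k .$$
The grid size $k$ in $\lambda_j$ will be clear from the context.

### The data

Let $Y$ be strictly stationary and centred, with $EY_0^4<\infty$. Assume that its spectral density $h$ is positive and Hölder continuous of order greater than $1/2$. We observe $X_1,\dots,X_n$, where
$$X_t-X_{t-1}=(1-\mathsf B)^{1-d}Y_t,\qquad -\tfrac12<d<\tfrac34, \tag{1}$$
and $\mathsf B$ is the backshift. For $d<1/2$ this includes the stationary series $(1-\mathsf B)^{-d}Y_t$ plus any constant. The (pseudo-)spectral density is $f=\rho^{-2d}h$. Put
$$I_k^{(t)}(\lambda)=\frac1{2\pi k}\Big|\sum_{s=1}^kX_{t+s-1}e^{-is\lambda}\Big|^2,\qquad I=I_n^{(1)}.$$
At nonzero Fourier frequencies these periodograms depend only on the stationary increments (1).

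We use three dependence conditions.

**(D)** $Y_t=G((\varepsilon_{t-i})_{i\in\mathbb Z})$ with i.i.d. $\varepsilon_i$, and $[Y]:=\sum_t\|Y_t-Y_t^{\{0\}}\|_4<\infty$. The superscript $\{i\}$ means that $\varepsilon_i$ is replaced by an independent copy.

**(Q)** $\operatorname{Var}\big(\sum K_{st}Y_sY_t\big)\le C|K|^2$ for all finitely supported arrays $K$.

**(F)** For each $r$, the finite-dimensional distributions and second moments of
$$n^{-1/2}\sum_{1\le t\le nx}(Y_tY_{t+i}-EY_0Y_i)_{0\le i\le r},\qquad x\ge0,$$
converge to those of a possibly degenerate Brownian motion. The same holds for $n^{-1/2}\sum_{1\le t\le nx}Y_t$.

Condition (D) is Wu's condition [Wu]. It covers GARCH, bilinear and threshold models under the usual fourth-moment contraction conditions [SW]. Lemma 3 shows that (D) implies (Q) and (F), and that summable fourth cumulants also imply (Q).

### The model

Let $\Theta\subset\mathbb R^m$ be compact, fix $q\in\{0,1\}$, and let
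$$g_\theta=\rho^{-2q\theta^{(1)}}\bar g_\theta,\qquad s_\theta=\nabla_\theta\log g_\theta .$$
Thus $q=0$ gives a short-memory model. For $q=1$, the first coordinate $\theta^{(1)}$ is a memory parameter. Define
$$D(\theta,f)=\mu(\log g_\theta+f/g_\theta),\qquad D_n(\theta,I)=\mu_n(\log g_\theta+I/g_\theta).$$
The Whittle estimator $\hat\theta$ minimises $D_n(\cdot,I)$ over $\Theta$. Fix a compact set $\mathcal D\subset(-1/2,3/4)$, possibly a single point.

**(M1)** The function $\bar g_\theta(\lambda)$ is positive. It and its first two $\theta$-derivatives are continuous on $\Theta\times[0,\pi]$. Both $\bar g_\theta$ and $\nabla\bar g_\theta$ are Hölder in $\lambda$ of order greater than $1/2$, uniformly in $\theta$.

**(M2)** For each $d\in\mathcal D$, the minimum of $D(\cdot,f)$ is finite and is attained only at an interior point $\theta_0=\theta_0(d)$. The Hessian $W$ there is nonsingular. The components of $s_{\theta_0}$ are linearly independent functions. If $q=0$ and $d\ge1/4$, then $s_{\theta_0}(0)\ne0$.

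The last requirement is automatic if the model has a free scale parameter. Finiteness of the minimum means that $\Delta:=d-q\theta_0^{(1)}<1/2$. Put
$$w=s_{\theta_0}f/g_{\theta_0},\qquad \omega(\lambda)=\lambda^{-2\Delta}\log^q(e\pi/\lambda),\qquad a_n^2=2\mu_n(\omega^2).$$
The function $z=w/\omega$ extends continuously to $[0,\pi]$. Let $v=z(0)$. This is a positive multiple of $s_{\theta_0}(0)$ if $q=0$, and of $(1,0,\dots,0)^\top$ if $q=1$.

### The bootstrap

We need pilot estimators $\hat d\in(-1/2,3/4)$ and $\hat h\ge0$, with $\hat h$ constant on each cell $(2\pi(j-1)/n,2\pi j/n]$, such that
$$|\hat d-d|\log n+\sup_\lambda|\hat h-h|\to0\quad\text{in probability, uniformly in }d\in\mathcal D. \tag{2}$$
Lemma 5 constructs them under (Q). Put $\hat f=\rho^{-2\hat d}\hat h$ and $\hat w=s_{\hat\theta}\hat f/g_{\hat\theta}$.

**Step 1.** Simulate a series of length $n$ from (1), with memory $\hat d$ and standard Gaussian white noise as input. Let $U^*$ be its periodogram divided by $\rho^{-2\hat d}/(2\pi)$. Put
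$$I^*=\hat fU^*,\qquad M^*=\sqrt n\,\mu_n\big(\hat w(U^*-1)\big).$$

**Step 2.** Let $\theta^*$ minimise $D_n(\theta,I^*)-\hat\tau^\top\theta$ over $\Theta$, where $\hat\tau=\mu(s_{\hat\theta}-\hat w)$.

**Step 3.** Let $\hat\Sigma$ be the empirical covariance matrix of $T_t(\hat\theta)$, $1\le t\le n-b+1$, where $T_t(\theta)=\sqrt b\,\mu_b(s_\theta I_b^{(t)}/g_\theta)$. Put
$$\hat\Gamma=2\mu_n(\hat w\hat w^\top),\qquad \hat V=\hat\Sigma+2\mu_n\big(\hat w\hat w^\top1_{\{\lambda\le2\pi/b\}}\big),\qquad \hat W=\nabla^2D_n(\hat\theta,I).$$

**Step 4.** Approximate the law of $L_n=\sqrt n(\hat\theta-\theta_0)$ by the conditional law $P^*$ of
$$L_n^*=\sqrt n(\theta^*-\hat\theta)+\hat W^{-1}\big(\hat V^{1/2}-\hat\Gamma^{1/2}\big)\hat\Gamma^{-1/2}M^*. \tag{3}$$

Minimisers are chosen measurably. Set $L_n^*=0$ if an inverse or integral above does not exist.

When $\hat d=0$, the multipliers at frequencies in $(0,\pi)$ are i.i.d. exponential, as in [KP]. Otherwise they reproduce the bias and dependence of the lowest periodogram ordinates described in [HB]. Step 2 is a recentring in the spirit of [HH]. It uses an integral so that the bootstrap reproduces the discretisation bias. The extra term in $\hat V$ supplies the frequencies that are too low for a block to detect.

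### Results

**Theorem 1.** Assume (M1), (M2) and (2). Assume either (D), or that (Q) and (F) hold and $\Delta\neq1/4$ on $\mathcal D$. Let $b\to\infty$ and $b/n\to0$.

**(a)** Let $d_n\to d$ in $\mathcal D$. Let the $n$th sample have memory $d_n$, and define $L_n$ and $a_n$ using $d_n$. Then
$$L_n/a_n\Rightarrow W^{-1}\Xi,\qquad L_n^*/a_n\Rightarrow W^{-1}\Xi\quad\text{conditionally, in probability.}$$
Here $W$ and $\Xi$ are determined by the limit $d$, as follows.

| Case | Order of $a_n$ for fixed $d$ | Law of $\Xi$ |
|---|---|---|
| I: $\Delta<1/4$ | $1$ | $N(0,V/a^2)$, with $a^2=2\mu(\omega^2)$ |
| II: $\Delta=1/4$ | $(\log n)^{q+1/2}$ | $v\,N(0,1)$ |
| III: $\Delta>1/4$ | $n^{2\Delta-1/2}(\log n)^q$ | $v\,\{R+\zeta(2\Delta)\}/\sqrt{\zeta(4\Delta)}$ |

The function $\zeta$ is Riemann's zeta function. The matrix $V$ and the variable $R$ are defined in Proposition 7. The law of $R$ is continuous and non-Gaussian.

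**(b)** Let $H$ be a fixed matrix such that, for each $d\in\mathcal D$, no coordinate of $HW^{-1}\Xi$ is constant. Then
$$\sup_{d\in\mathcal D}E_d\sup_x\big|P^*(HL_n^*\le x)-P_d(HL_n\le x)\big|\longrightarrow0 .$$

With $\mathcal D=\{0\}$, $q=0$ and $H$ the identity, (b) is the consistency statement of [KP]. With $H$ a row vector, it gives confidence intervals that are asymptotically valid uniformly in $d$.

In cases II and III the limit has rank one. The condition in (b) then always holds for the fitted memory parameter, because $W^{-1}$ is positive definite. For a contrast with a degenerate limit, no claim is made at scales finer than $a_n$.

**Proposition 2.** Fit the model $g_\theta\equiv\theta$, where $\Theta\subset(0,\infty)$ is a compact interval with $\mu(f)$ in its interior. Let $Y$ be Gaussian white noise. The bootstrap of [KP, Section 3] is inconsistent in each of the following situations.

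**(a)** $d=0$ and $b=\lfloor n^\gamma\rfloor$ with $1/2<\gamma<1$, for a suitable uniformly consistent spectral estimator $\hat f$.

**(b)** $1/4<d<1/2$, for every block length and every $\hat f=\rho^{-2\hat d}\hat h$ satisfying (2).

## 3. Inequalities for periodogram sums

The first lemma is a Hilbert–Schmidt version of the approximation method of Liu and Wu [LW].

**Lemma 3.** Let $Y,Z$ be centred and satisfy (D) with the same innovations. Then
$$\Big\|\sum u_sY_s\Big\|_4\le C[Y]\,|u|,\qquad \operatorname{Var}\Big(\sum K_{st}Y_sZ_t\Big)\le C[Y]^2[Z]^2|K|^2. \tag{4}$$
The process $Y_t^{[p]}=E(Y_t\mid\varepsilon_{t-p},\dots,\varepsilon_{t+p})$ satisfies $[Y^{[p]}]\le[Y]$ and $[Y-Y^{[p]}]\to0$ as $p\to\infty$. Consequently (D) implies (Q) and (F). Absolutely summable fourth cumulants also imply (Q).

*Proof.* Let $\mathcal F_i=\sigma(\varepsilon_j:j\le i)$. The $i$th martingale difference of a function $S$ of the innovations is $E(S-S^{\{i\}}\mid\mathcal F_i)$. Write $\pi_t^Y=\|Y_t-Y_t^{\{0\}}\|_4$. Burkholder's inequality and Young's convolution inequality give
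$$\Big\|\sum u_sY_s\Big\|_4^2\le C\sum_i\Big(\sum_s|u_s|\pi^Y_{s-i}\Big)^2\le C[Y]^2|u|^2 .$$
For $S=\sum K_{st}Y_sZ_t$ we have
$$S-S^{\{i\}}=\sum_s(Y_s-Y_s^{\{i\}})\sum_tK_{st}Z_t+\sum_t(Z_t-Z_t^{\{i\}})\sum_sK_{st}Y_s^{\{i\}}.$$
By Hölder's inequality and the first bound,
$$\|S-S^{\{i\}}\|_2\le C[Z]\sum_s\pi^Y_{s-i}|K_{s\cdot}|+C[Y]\sum_t\pi^Z_{t-i}|K_{\cdot t}|.$$
Square, sum over $i$, and apply Young's inequality again. This proves (4).

By Jensen's inequality, the dependence coefficients of $Y^{[p]}$ are at most $\pi_t^Y$. Those of $Y-Y^{[p]}$ are therefore at most $2\min(\pi^Y_t,\|Y_0-Y_0^{[p]}\|_4)$. Dominated convergence gives $[Y-Y^{[p]}]\to0$.

The $2p$-dependent process $Y^{[p]}$ satisfies (F) by the central limit theorem for finitely dependent sequences. By (4), its normalised sums approximate those of $Y$ in $L^2$, uniformly in $n$. Hence $Y$ satisfies (F).

For the last assertion take $K$ symmetric, and let $\Sigma_Y$ be the covariance operator of $Y$, which is bounded. The variance in (Q) equals
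$$2\operatorname{tr}(K\Sigma_YK\Sigma_Y)+\sum K_{st}K_{s't'}\operatorname{cum}(Y_s,Y_t,Y_{s'},Y_{t'}).$$
Now use $2|K_{st}K_{s't'}|\le K_{st}^2+K_{s't'}^2$. ∎

Write $Y(u)=\sum u_sY_s$. Condition (Q) and boundedness of $h$ give $\|Y(u)\|_4\le C|u|$. So (Q) extends to finite sums of products $Y(u)\overline{Y(u')}$ with complex $u,u'\in\ell^2$.

Fix a compact neighbourhood $\mathcal K\subset(-1/2,3/4)$ of $\mathcal D$. Choose $\beta\in(1/2,1)$ smaller than all the Hölder exponents above and smaller than $2-2\max\mathcal K$. For a sample of length $k$ and $1\le j\le k/2$, put
$$U_j=\frac{I_k^{(1)}(\lambda_j)}{f(\lambda_j)},\qquad e_j(s)=k^{-1/2}e^{-is\lambda_j}1_{\{1\le s\le k\}},\qquad U_j^0=\frac{|Y(e_j)|^2}{2\pi h(\lambda_j)}.$$
The next lemma is a Bartlett approximation. For linear processes, compare [GK].

**Lemma 4.** Assume (Q). Uniformly in $k$, in $d\in\mathcal K$ and in real vectors $c$,
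$$\Big\|\sum c_j(U_j-1)\Big\|_2\le C|c|, \tag{5}$$
$$\Big\|\sum c_j(U_j-1)-\sum c_j(U_j^0-EU_j^0)\Big\|_2\le C\sum|c_j|j^{-\beta}+C\Big(\sum c_j^2j^{-\beta}\Big)^{1/2}. \tag{6}$$
The right side of (6) tends to zero if $|c|$ stays bounded and $c_j\to0$ for each fixed $j$.

*Proof.* Let $\hat u(x)=\sum u_se^{isx}$ and $A(x)=(1-e^{-ix})^{-d}$. The coefficient sequence of $X_t-X_0$ has transform $(e^{itx}-1)A(x)$. Since $\sum_te_j(t)=0$,
$$U_j=\frac{|Y(u_j)|^2}{2\pi h(\lambda_j)},\qquad\text{where }\hat u_j=\hat e_j\,A/A(\lambda_j). \tag{7}$$
Put $\delta_j=u_j-e_j$ and $F=|\hat e_j|^2/(2\pi)$. The function $F$ is the Fejér kernel centred at $\lambda_j$ and has integral one. Therefore
$$|EU_j-1|+|\delta_j|^2\le\int_{-\pi}^\pi F(x)\left\{\Big|\frac{f(x)}{f(\lambda_j)}-1\Big|+\Big|\frac{A(x)}{A(\lambda_j)}-1\Big|^2\right\}dx .$$

Let $y$ be the distance from $x$ to $\lambda_j$ modulo $2\pi$. Where $y\le\lambda_j/2$, the expression in braces is at most $C(y/\lambda_j)^\beta$. Also $F\le C\min(k,1/(ky^2))$. This region contributes at most $Cj^{-\beta}$.

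Elsewhere $|x|+\lambda_j\le5y$. There $F(x)\le C\sin^2(kx/2)/\{k(|x|+\lambda_j)^2\}$, and the expression in braces is at most $C(1+|x/\lambda_j|^{-2d})$. Substituting $|x|=\lambda_ju$ bounds the contribution by
$$\frac Cj\int_0^\infty\min(1,j^2u^2)\frac{1+u^{-2d}}{(1+u)^2}\,du\le Cj^{-\beta}.$$
On $u\ge1$ we used $d>-1/2$. On $u\le1$ we used $\min(1,j^2u^2)\le(ju)^{1-\beta}$ and $2d<2-\beta$. Thus
$$|EU_j-1|+|\delta_j|^2\le Cj^{-\beta}.$$

The quadratic form $\sum c_j(U_j-U_j^0)$ has kernel
$$\sum_j\frac{c_j}{2\pi h(\lambda_j)}\big(\delta_j\otimes\bar e_j+e_j\otimes\bar\delta_j+\delta_j\otimes\bar\delta_j\big).$$
The $e_j$ are orthonormal, so this kernel has norm at most $C(\sum c_j^2|\delta_j|^2)^{1/2}+C\sum|c_j||\delta_j|^2$. Condition (Q) and the bound on $EU_j-1$ give (6).

The kernel of $\sum c_jU_j^0$ has norm at most $C|c|$. Since $\sum j^{-2\beta}<\infty$, both (5) and the final assertion follow. ∎

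**Lemma 5.** Under (Q), pilot estimators satisfying (2) exist.

*Proof.* Let $k=\lfloor\sqrt n\rfloor$ and $S(k)=\sum_{k<j\le2k}I(2\pi j/n)$. By (5) and the Hölder continuity of $h$,
$$S(k)=h(0)\,k\,(2\pi k/n)^{-2d}\int_1^2x^{-2d}dx\;\{1+O_P(n^{-1/4})\},$$
and likewise for $S(2k)$. Take the averaged-periodogram estimator (compare [Ro])
$$\hat d=\tfrac12-\tfrac12\log_2\{S(2k)/S(k)\},$$
replaced by $0$ if it is undefined or outside $(-1/2,3/4)$. Then $\hat d-d=O_P(n^{-1/4})$.

Split the Fourier frequencies into $\lfloor n^{1/4}\rfloor$ consecutive groups of nearly equal size. On the cells of each group, let $\hat h$ be the group average of $\rho^{2\hat d}I$. Attach any final half cell to the last group.

By (5), each group average of $h(U-1)$ has second moment $O(n^{-3/4})$. Their maximum is therefore $O_P(n^{-1/4})$. Finally, $\rho^{2(\hat d-d)}\to1$ uniformly on the grid in probability, and $h$ is uniformly continuous. All these bounds are uniform in $d\in\mathcal D$. ∎

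## 4. Localisation

From now on fix $d_n\to d$ in $\mathcal D$. The symbols $f,\theta_0,\Delta,w,\omega,z$ refer to $d$, and $f_n,\theta_n,\Delta_n,w_n,\omega_n,z_n$ refer to $d_n$.

Choose $\alpha\in(\max(2\Delta,1/2),1)$. There is a closed ball $\mathcal N\subset\operatorname{int}\Theta$ centred at $\theta_0$ such that, for all $d'$ near $d$,
$$\rho(\lambda)^{-2d'}\sup_{\theta\in\mathcal N}|\nabla^i(1/g_\theta)(\lambda)|\le C\lambda^{-\alpha},\qquad i=0,1,2. \tag{8}$$
For $0\le\alpha'<1$, monotonicity gives
$$\mu_k(\lambda^{-\alpha'}1_{\{\lambda\le\epsilon\}})\le\mu(\lambda^{-\alpha'}1_{\{\lambda\le\epsilon\}})\le C\epsilon^{1-\alpha'}. \tag{9}$$

The next lemma uses a truncation argument going back to Hannan [Ha]; see also [MNP].

**Lemma 6.** Let $\nu_n$ be $\mu$ or $\mu_n$. Let $J_n\ge0$ be random functions with $EJ_n\le Cf_n$, $\nu_n$-almost everywhere. Suppose that $\nu_n(\phi J_n)\to\mu(\phi f)$ in probability for each continuous $\phi$ vanishing near $0$. Let $\tau_n\to0$ and
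$$G_n(\theta)=\nu_n(\log g_\theta+J_n/g_\theta)-\tau_n^\top\theta .$$
Then minimisers of $G_n$ converge to $\theta_0$, and $\nabla^2G_n\to\nabla^2D(\cdot,f)$ uniformly on $\mathcal N$, both in probability.

*Proof.* Take continuous cutoffs $\chi_\epsilon$ that vanish on $(0,\epsilon]$, equal one on $[2\epsilon,\pi]$, and increase as $\epsilon\downarrow0$. The assumed convergence is uniform over any sup-norm compact family of functions supported in $[\epsilon,\pi]$. This follows from a finite net and $\nu_n(\chi_{\epsilon/2}J_n)=O_P(1)$. It applies to the families $\{\chi_\epsilon\nabla^i(1/g_\theta):\theta\in\Theta\}$.

On $\mathcal N$, the parts removed by the cutoff have expected supremum $O(\epsilon^{1-\alpha})$, by (8) and (9). The term $\nu_n(\log g_\theta)$ and its derivatives converge uniformly on $\Theta$. Hence $G_n$ and its first two derivatives converge uniformly on $\mathcal N$.

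Uniformly on $\Theta$ we also have $G_n\ge D^\epsilon-o_P(1)$, where $D^\epsilon(\theta)=\mu(\log g_\theta+\chi_\epsilon f/g_\theta)$. The functions $D^\epsilon$ are continuous and increase to $D(\cdot,f)$. So on any compact set excluding $\theta_0$, some $D^\epsilon$ has minimum greater than $D(\theta_0,f)$. Since $G_n(\theta_0)\to D(\theta_0,f)$, the minimisers converge. ∎

Taking $(\nu_n,J_n)=(\mu,f_n)$ gives $\theta_n\to\theta_0$. Hence $\Delta_n\to\Delta$, and $z_n\to z$ uniformly. By (5) we may also take $(\nu_n,J_n)=(\mu_n,I)$. This gives $\hat\theta\to\theta_0$ and $\hat W\to W$ in probability.

## 5. The score

Let $k=k_n\to\infty$, and put
$$a_{n,k}^2=2\mu_k(\omega_n^2),\qquad c_j=\frac{2\omega_n(\lambda_j)}{\sqrt k\,a_{n,k}}.$$
Then $|c|=1$ and $a_{n,n}=a_n$. The weights behave as follows.

- In case I, $a_{n,k}\to a$ by (9), and $c_j\to0$ for each $j$.
- In case II, $\max_jc_j\to0$, and $\sum_{\lambda_j>\epsilon}c_j^2\to0$ for every $\epsilon>0$.
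- In case III, $c\to\zeta(4\Delta)^{-1/2}(j^{-2\Delta})_{j\ge1}$ in $\ell^2$.

To verify the last two statements, note that $\omega_n$ is then decreasing, $c_j/c_1\le j^{-2\Delta_n}$, and $c_j/c_1\to j^{-2\Delta}$. This limit is square-summable exactly in case III. Moreover $a_{n,k}\to\infty$, because $\mu(\omega^2)=\infty$.

We treat the data and the bootstrap together. Keep the weights $w_n$ fixed. Consider a series (1) whose input is either $Y$ or Gaussian white noise, and whose memory parameter is any $d_n'\to d$. Let $U^{(t)}$ be its block periodogram of length $k$, divided by its own (pseudo-)spectral density. Put
$$M_k^{(t)}=\sqrt k\,\mu_k\big(w_n(U^{(t)}-1)\big)=a_{n,k}\sum_jc_jz_n(\lambda_j)(U_j^{(t)}-1).$$
By (5), $\|M_k^{(t)}\|_2\le Ca_{n,k}$.

**Proposition 7.** In cases I and II, for each fixed $r$, the vectors $M_k^{(1+ik)}/a_{n,k}$, $0\le i<r$, converge jointly to i.i.d. centred normal vectors. Their second moments also converge.

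In case I the limit covariance is $V/a^2$, where $V=\lim\operatorname{Var}M_k^{(1)}$ depends only on $w$ and the input. For Gaussian white noise input, this matrix $V$ equals $\Gamma:=2\mu(ww^\top)$. In case II the limit covariance is $vv^\top$ for both inputs.

In case III, for both inputs, $M_n^{(1)}/a_n\Rightarrow vR/\sqrt{\zeta(4\Delta)}$, where
$$R=\sum_{j\ge1}j^{-2\Delta}\big(|Z_j|^2-1\big),\qquad Z_j=\int_{\mathbb R}\psi_j\,d\mathcal W .$$
Here $\mathcal W$ is a two-sided standard Brownian motion, and $\psi_j\in L^2(\mathbb R)$ has Fourier transform
$$\int\psi_j(x)e^{ixy}dx=\Psi_j(y):=(iy)^{-d}(2\pi ij)^d\int_0^1e^{ix(y-2\pi j)}dx .$$
The series converges in $L^2$, and its law is continuous and non-Gaussian.

*Proof.* In this proof $Y$ and $h$ denote the chosen input and its spectral density. Put $\sigma^2=2\pi h(0)$, the limiting variance of $n^{-1/2}\sum_{t=1}^nY_t$.

**Case I.** Choose a vector $P$ of cosine polynomials with $\mu(|w-hP|^2)<\epsilon^2$. By (9), $\mu_k(|w_n-hP|^2)<\epsilon^2$ for large $n$. By (5) and (6), $M_k^{(1)}$ is within $C\epsilon+o(1)$ in $L^2$ of
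$$\sqrt k\,\mu_k\big(P\,(I_Y-EI_Y)\big),$$
where $I_Y$ is the periodogram of $Y_1,\dots,Y_k$. By discrete Fourier inversion, a term $\cos(l\lambda)$ of $P$ contributes
$$\frac1{2\pi\sqrt k}\sum_{s=1}^k(Y_sY_{s+l}-EY_0Y_l)+O_{L^2}(k^{-1/2}).$$
The error accounts for the frequencies $0$ and $\pi$ and for the $l$ wrap-around products. The same approximation holds in each block.

By (F), the approximating vectors converge jointly, with second moments, to i.i.d. normal vectors. The $L^2$ error bound shows that their limit covariances form a Cauchy family as $\epsilon\to0$. Letting $\epsilon\to0$ proves the claim. For Gaussian white noise, the $U_j^0$ with $j<k/2$ are i.i.d. standard exponential, which gives $V=\Gamma$.

**Case II.** Here (D) holds. The weights concentrate near frequency zero, so
$$\sum_jc_j^2\,|z_n(\lambda_j)-v\,h(\lambda_j)/h(0)|^2\to0 .$$
Hence (5) and (6) give $M_k^{(1)}/a_{n,k}=vS/\sigma^2+o_{L^2}(1)$, where
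$$S=\sum_{s,t=1}^kK_{st}(Y_sY_t-EY_sY_t),\qquad K_{st}=\frac1k\sum_jc_j\cos((s-t)\lambda_j).$$

The matrix $K$ is circulant. Its nonzero eigenvalues are $c_j/2$, twice for each $j<k/2$, and $c_{k/2}$ if $k$ is even. With $\mathsf S$ the cyclic shift, it follows that
$$2|K|^2\to1,\qquad\|K\|_{\rm op}\to0,\qquad|(\mathsf S-1)K|^2\le\sum c_j^2\lambda_j^2\to0 .$$
Also $\max|K_{st}|\le k^{-1}\sum c_j=o(k^{-1/2})$. To see this, split the sum at $\lambda_j=\epsilon$ and apply the Cauchy–Schwarz inequality.

Fix $p$ and a much larger $l$. Divide $\{1,\dots,k\}$ into intervals of length $l$, each followed by a gap of length $2p$, and a remainder shorter than $l+2p$. Let $\Pi$ be the orthogonal projection onto the span of the indicators of the intervals.

All rows of $K$ have the same norm. So the rows outside the intervals have total squared norm at most $Cp/l+o(1)$. Within an interval, apply $\sum(x_s-\bar x)^2\le l^2\sum(x_{s+1}-x_s)^2$ to each column. This gives
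$$|K-\Pi K\Pi|\le2|(1-\Pi)K|\le C\sqrt{p/l}+2l\,|(\mathsf S-1)K|+o(1)=C\sqrt{p/l}+o(1).$$

In $S$, replace $Y$ by $Y^{[p]}$ and $K$ by $\Pi K\Pi$. The result is a centred quadratic form in the variables $\xi_i$, where $\xi_i$ is $l^{-1/2}$ times the sum of $Y^{[p]}$ over the $i$th interval. These variables are i.i.d., with a law independent of $n$. The diagonal coefficients are uniformly $o(k^{-1/2})$, so we may delete them at a cost of $o(1)$ in $L^2$.

Call the remaining form $S'=\sum_{i\ne i'}K'_{ii'}\xi_i\xi_{i'}$. By (4),
$$\limsup_n\|S-S'\|_2\le C\big([Y-Y^{[p]}]+\sqrt{p/l}\big).$$
Moreover $\|K'\|_{\rm op}\to0$ and $\limsup_n\big||K'|-2^{-1/2}\big|\le C\sqrt{p/l}$.

We now use the following case of de Jong's theorem [dJ]. Let the $\xi_i$ be i.i.d. and centred, with a fixed nondegenerate law and finite fourth moment. If $K'$ is symmetric with zero diagonal and $\|K'\|_{\rm op}/|K'|\to0$, then $S'/\sqrt{\operatorname{Var}S'}\Rightarrow N(0,1)$.

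Here $\operatorname{Var}S'=2|K'|^2(E\xi_1^2)^2$. By (4), $E\xi_1^2\to\sigma^2$ as $l\to\infty$ and then $p\to\infty$. The forms $S'$ from successive blocks are independent, because each block ends with a gap. Letting $n$, then $l$, then $p$ tend to infinity proves the joint convergence. The approximations hold in $L^2$, so the second moments converge too.

**Case III.** The sequence $(c_jz_n(\lambda_j))_j$ converges in $\ell^2$ to $v\,\zeta(4\Delta)^{-1/2}(j^{-2\Delta})_j$. By (5) and (7), it suffices to prove that $(Y(u_j))_{j\le r}\Rightarrow\sigma(Z_j)_{j\le r}$ for each fixed $r$.

The map $\mathcal S_nu(y)=n^{-1/2}\hat u(y/n)1_{\{|y|\le\pi n\}}$ is an isometry from $\ell^2$ into $L^2(dy/2\pi)$. By (7), $\mathcal S_nu_j(y)\to\Psi_j(y)$ for $y\ne0$, and
$$|\mathcal S_nu_j(y)|\le C_j|y|^{-d_n'}\min(|y|,1/|y|).$$
By dominated convergence, $\mathcal S_nu_j\to\Psi_j$ in $L^2$.

For a compactly supported step function $\psi$, put $u^\psi_s=n^{-1/2}\psi(s/n)$. Then $\mathcal S_nu^\psi$ converges to the Fourier transform of $\psi$, with dominating function $C/(1+|y|)$. Consequently $|u_j-u^\psi|\to\|\psi_j-\psi\|_{L^2}$.

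By (F) and stationarity, $Y(u^\psi)\Rightarrow\sigma\int\psi\,d\mathcal W$, jointly for finitely many step functions. Step functions are dense in $L^2$, and $\|Y(u)\|_2\le C|u|$. The required convergence follows.

Fatou's lemma transfers (5) to the variables $|Z_j|^2-1$, so the series $R$ converges in $L^2$. Squares of jointly Gaussian centred variables have nonnegative covariances. Hence $\operatorname{Var}R\ge\operatorname{Var}|Z_1|^2>0$.

Thus $R-ER$ is a nonzero element of the second Wiener chaos. It has the form $\sum\kappa_i(N_i^2-1)$ with i.i.d. standard normal $N_i$. Such a law is continuous and has positive fourth cumulant. ∎

The next lemma handles estimated weights and the discretisation bias. It uses the grid $k=n$.

**Lemma 8.** Suppose $(|d_n'-d_n|+|\theta_n'-\theta_n|)\log n\to0$. Let $h_n$ either equal $h$, or be constant on the Fourier cells and converge uniformly to $h$. Put $\phi_n=\rho^{-2d_n'}h_ns_{\theta_n'}/g_{\theta_n'}$. Then
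$$\max_j|\phi_n(\lambda_j)-w_n(\lambda_j)|/\omega_n(\lambda_j)\to0, \tag{10}$$
$$\frac{\sqrt n}{a_n}(\mu_n-\mu)(\phi_n-s_{\theta_n'})\to\begin{cases}0&\text{in cases I and II},\\ v\,\zeta(2\Delta)/\sqrt{\zeta(4\Delta)}&\text{in case III}.\end{cases} \tag{11}$$

*Proof.* We can write $\phi_n/\omega_n=\lambda^{-\eta_n}z_n'$, where $\eta_n\log n\to0$ and $z_n'\to z$ uniformly. This gives (10).

We have $s_\theta=\nabla\log\bar g_\theta-2q(\log\rho)(1,0,\dots,0)^\top$. Hölder continuity of the first term and monotonicity of $\log\rho$ give $(\mu_n-\mu)(s_{\theta_n'})=O(n^{-\beta})$. This is negligible in (11), since $a_n$ is bounded away from zero. Next,
$$\frac{\sqrt n}{a_n}(\mu_n-\mu)(\phi_n)=\sum_jc_j\epsilon_{j,n}+O(n^{-1/2}),\qquad\epsilon_{j,n}=\int_{j-1}^j\frac{\phi_n(\lambda_j)-\phi_n(2\pi x/n)}{\omega_n(\lambda_j)}\,dx .$$
The error term covers the final half cell when $n$ is odd.

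On the $j$th cell, $j\ge2$, the oscillation of $\log\rho$ is $O(1/j)$. The oscillations of $h_n$, $\bar g_{\theta_n'}$ and $\nabla\bar g_{\theta_n'}$ are $O(n^{-\beta})$. On the first cell the integrand is bounded by $Cx^{-\alpha}$. Hence $|\epsilon_{j,n}|\le Cj^{-\beta}$ for all $j$.

This bound is square-summable. In cases I and II each $c_j$ tends to zero, so the sum tends to zero. In case III, dominated convergence gives
$$\epsilon_{j,n}\to v\,j^{2\Delta}\int_{j-1}^j(j^{-2\Delta}-x^{-2\Delta})\,dx .$$
It remains to use the $\ell^2$ convergence of $c$ and the classical identity $\zeta(s)=\sum_{j\ge1}\int_{j-1}^j(j^{-s}-x^{-s})dx$, valid for $0<s<1$. ∎

### The limit law of the estimator

The first-order condition at $\theta_n$ is $\mu(w_n-s_{\theta_n})=0$. Therefore
$$-\sqrt n\,\nabla D_n(\theta_n,I)=M_n^{(1)}+B_n,\qquad B_n=\sqrt n(\mu_n-\mu)(w_n-s_{\theta_n}).$$
Lemma 6 and Taylor's formula with integral remainder give
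$$L_n=(W+o_P(1))^{-1}(M_n^{(1)}+B_n).$$
By Proposition 7 and (11), $L_n/a_n\Rightarrow W^{-1}\Xi$. This is the first assertion of Theorem 1(a).

Since $\omega_n\le C\lambda^{-\alpha}$, we have $a_n=O(n^{\alpha-1/2})$. Hence
$$|\hat\theta-\theta_n|=O_P(a_n/\sqrt n)=o_P(1/\log n). \tag{12}$$
By (2) and (12), Lemma 8 applies in probability to $\phi_n=\hat w$.

## 6. The variance correction

**Lemma 9.** In case I, $\hat V\to V$ and $\hat\Gamma\to\Gamma$ in probability, and $\Gamma$ is nonsingular. In cases II and III, $\hat V-\hat\Gamma=o_P(a_n^2)$. In all cases $\hat\Gamma$ is nonsingular with probability tending to one.

*Proof.* By (M2), the matrix $2\mu(ww^\top1_{\{\lambda>\epsilon\}})$ is positive definite for small $\epsilon$. It is the limit of the corresponding part of $\hat\Gamma$. This proves the statements on nonsingularity.

**Scales.** Put $H_n=2\mu_n(\omega_n^21_{\{\lambda>2\pi/b\}})$, so that $H_n\le a_n^2$.

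In case II, $\omega_n$ is decreasing. Both $H_n$ and $a_{n,b}^2$ therefore differ from $2\mu(\omega_n^21_{\{\lambda>2\pi/b\}})$ by at most $Cb^{-1}\omega_n(2\pi/b)^2$. This is $o(a_{n,b}^2)$, because $c_1\to0$ on the grid $k=b$. Hence $H_n\sim a_{n,b}^2$.

In case III, $c_1$ has a positive limit on both grids. Thus $a_{n,b}^2/a_n^2\le C(b/n)^{4\Delta_n-1}\to0$. On the grid $k=n$ we also have $H_n/a_n^2=\sum_{j>n/b}c_j^2\to0$.

In particular, $a_{n,b}=O(a_n)$ in all three cases.

**Removing $\hat\theta$.** When $\hat\theta\in\mathcal N$, (8) gives
$$|T_t(\hat\theta)-T_t(\theta_n)|\le C|\hat\theta-\theta_n|\sqrt b\,\mu_b(\lambda^{-\alpha}U^{(t)}).$$
The last factor is bounded in $L^2$, by (5), (9) and Minkowski's inequality. By (12), the average over $t$ of the squared left side is $O_P(a_n^2b/n)=o_P(a_n^2)$.

Also $T_t(\theta_n)-M_b^{(t)}$ does not depend on $t$. Let $\Sigma^0$ be the empirical covariance matrix of the $M_b^{(t)}$. Then $\Sigma^0=O_P(a_{n,b}^2)$, and the Cauchy–Schwarz inequality gives
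$$\hat\Sigma=\Sigma^0+o_P(a_n^2). \tag{13}$$

**Averaging the blocks.** Consider cases I and II. Put $\xi_t=M_b^{(t)}/a_{n,b}$ and $n'=n-b+1$. Let $\Omega$ be the limit covariance in Proposition 7.

Fix $r$. Apart from fewer than $rb$ indices, $\{1,\dots,n'\}$ splits into progressions $\{t,t+b,\dots,t+(r-1)b\}$. Stationarity and the triangle inequality give
$$E\Big|\frac1{n'}\sum_t(\xi_t\xi_t^\top-\Omega)\Big|\le E\Big|\frac1r\sum_{i=0}^{r-1}(\xi_{1+ib}\xi_{1+ib}^\top-\Omega)\Big|+\frac{Crb}{n'}. \tag{14}$$
Convergence in law together with convergence of second moments makes $|\xi_1|^2$ uniformly integrable. So the expectation on the right converges to its value for i.i.d. normal vectors. That value is at most $Cr^{-1/2}$.

Since $r$ is arbitrary, the left side of (14) tends to zero. The same argument shows that the average of the $\xi_t$ tends to zero. Hence $\Sigma^0/a_{n,b}^2\to\Omega$ in probability.

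**Conclusion.** In case I we obtain $\hat\Sigma\to V$. By (9) and (10), $\hat V-\hat\Sigma\to0$ and $\hat\Gamma\to\Gamma$.

In cases II and III, (10) and the concentration of the weights near zero give
$$\hat V-\hat\Gamma=\hat\Sigma-2\mu_n\big(\hat w\hat w^\top1_{\{\lambda>2\pi/b\}}\big)=\hat\Sigma-H_nvv^\top+o_P(a_n^2).$$
In case II, $\hat\Sigma=a_{n,b}^2vv^\top+o_P(a_n^2)$ and $H_n\sim a_{n,b}^2$. In case III, both $\hat\Sigma$ and $H_n$ are $o_P(a_n^2)$. ∎

## 7. Completion of the proof of Theorem 1

All the samples can be constructed from one copy of $Y$. Every subsequence has a further subsequence along which the following convergences hold almost surely:

- the convergence in (2);
- $|\hat\theta-\theta_n|\log n\to0$ and $\hat W\to W$;
- the conclusions of Lemma 9.

Condition on such a realisation. The pilots and $\hat\theta$ are now deterministic sequences.

On the Fourier grid, $\hat f/f_n\to1$ uniformly. By (5), $J_n=I^*$ therefore satisfies the hypotheses of Lemma 6. By (8) and dominated convergence, $\hat\tau\to\mu(s_{\theta_0}-w)=0$. So Lemma 6 applies to the criterion in Step 2. Its gradient at $\hat\theta$ satisfies
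$$-\sqrt n\{\nabla D_n(\hat\theta,I^*)-\hat\tau\}=M^*+\hat B,\qquad\hat B=\sqrt n(\mu_n-\mu)(\hat w-s_{\hat\theta}).$$
Consequently
$$\sqrt n(\theta^*-\hat\theta)=(W+o_{P^*}(1))^{-1}(M^*+\hat B). \tag{15}$$

By (5) and (10), replacing $\hat w$ by $w_n$ changes $M^*$ by $o(a_n)$ in $L^2(P^*)$. Proposition 7, with Gaussian input and $d_n'=\hat d$, now gives the limit of $M^*/a_n$. By (11), $\hat B/a_n$ has the same limit as $B_n/a_n$.

In case I, $M^*\Rightarrow N(0,\Gamma)$ and $\hat B\to0$. By (3), (15) and Lemma 9,
$$L_n^*=W^{-1}V^{1/2}\Gamma^{-1/2}M^*+o_{P^*}(1)\Rightarrow N(0,W^{-1}VW^{-1}).$$

In cases II and III, $(M^*+\hat B)/a_n\Rightarrow\Xi$. It remains to show that the second term of (3) is $o_{P^*}(a_n)$. Applying (5) to each coordinate gives
$$E^*|\hat\Gamma^{-1/2}M^*|^2\le C\operatorname{tr}(\hat\Gamma^{-1/2}\hat\Gamma\hat\Gamma^{-1/2})=Cm .$$
The square-root inequality for positive semidefinite matrices [Bh, Theorem X.1.1] and Lemma 9 give
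$$\|\hat V^{1/2}-\hat\Gamma^{1/2}\|_{\rm op}\le\|\hat V-\hat\Gamma\|_{\rm op}^{1/2}=o(a_n).$$
This proves (a).

Under the hypothesis of (b), $HW^{-1}\Xi$ has continuous marginals and hence a continuous distribution function. Weak convergence to it implies uniform convergence of distribution functions. The Kolmogorov distance is unchanged by dividing both variables by $a_n$. So its expectation tends to zero along every convergent sequence in $\mathcal D$. Compactness of $\mathcal D$ gives (b). ∎

## 8. Proof of Proposition 2

Write $\operatorname{av}$ for the average over $1\le t\le n-b+1$, and put $\tilde f=\operatorname{av}I_b^{(t)}$. Let $\mathcal E(\lambda_j)$ be i.i.d. standard exponential variables.

In both situations, $\hat\theta_0=\mu_n(\hat f)/\mu_n(1)$ and $\mu_n(\hat f\mathcal E)/\mu_n(1)$ converge in probability to $\mu(f)$. So the constraint $\theta\in\Theta$ is inactive with probability tending to one. The bootstrap variable of [KP] is then
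$$L^{\rm KP}=\Big(1+\frac{\Sigma^+-C^+}{V_1^*}\Big)^{1/2}\frac{\sqrt n\,\mu_n(\hat f(\mathcal E-1))}{\mu_n(1)}, \tag{16}$$
where $V_1^*=2\hat\theta_0^{-4}\mu_n(\hat f^2)$ and
$$\Sigma^+=\hat\theta_0^{-4}\,b\operatorname{av}\Big\{\mu_b\big(\hat f(I_b^{(t)}/\tilde f-1)\big)\Big\}^2,\qquad C^+=2\hat\theta_0^{-4}\mu_b\Big(\hat f^2\big\{\operatorname{av}(I_b^{(t)}/\tilde f)^2-1\big\}\Big).$$

**(a)** Rescale so that $f\equiv1$. On the grid $k=b$, each $\tilde f(\lambda_j)-1$ is a centred Gaussian quadratic form. Its variance is $O(b/n)$, since disjoint blocks are independent. Gaussian hypercontractivity and a union bound give $\max_j|\tilde f(\lambda_j)-1|\to0$ in probability.

On this grid define
$$\varsigma=\operatorname{sign}(I_b^{(1)}-\tilde f),\qquad\hat f=\tilde f\,(1+\varsigma/\log n).$$
Interpolate linearly between grid points and extend constantly to the endpoints. This estimator is uniformly consistent. Hence $V_1^*\to2$, $C^+=O_P(1)$, and the last factor in (16) is conditionally asymptotically $N(0,2)$. It suffices to show that $\Sigma^+\to\infty$ in probability.

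We have $\hat\theta_0^4\Sigma^+=\operatorname{av}(A_t+A_t'/\log n)^2$, where
$$A_t=\sqrt b\,\mu_b(I_b^{(t)}-\tilde f),\qquad A_t'=\sqrt b\,\mu_b\big(\varsigma(I_b^{(t)}-\tilde f)\big).$$
By (5), $\operatorname{av}A_t^2=O_P(1)$. Further,
$$A_t'/\sqrt b\ge\mu_b(|I_b^{(1)}-\tilde f|)-\mu_b(|I_b^{(t)}-I_b^{(1)}|).$$
The first term converges in probability to $E|\mathcal E-1|=2/e$.

After a cyclic rotation, block $t$ differs from block $1$ in only $t-1$ entries. By Parseval's identity and the Cauchy–Schwarz inequality, the second term is therefore at most
$$\frac Cb\Big(\sum_{s\le\eta b}(X_{s+b}-X_s)^2\Big)^{1/2}\Big(\sum_{s\le2b}X_s^2\Big)^{1/2}\le C\sqrt\eta+o_P(1),$$
simultaneously for all $t\le\eta b$.

Choose $\eta>0$ small. With probability tending to one, $A_t'\ge\sqrt b/2$ for all these $t$. On that event $\operatorname{av}(A_t'/\log n)^2\ge\eta b^2/(8n\log^2n)$, which tends to infinity. Thus $|L^{\rm KP}|$ diverges, whereas $L_n$ is tight.

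**(b)** Here $\Delta=d$ and $\theta_0=\operatorname{Var}(X_0)/(2\pi)$, taking the stationary version of $X$. Also $M_n^{(1)}+B_n=\sqrt n\,\theta_0^{-2}\mu_n(I-\theta_0)$. For odd $n$, Parseval's identity gives
$$E\mu_n(I-\theta_0)=\frac{\theta_0}n-\frac{\operatorname{Var}\bar X_n}{2\pi}.$$
We have $\operatorname{Var}\bar X_n\asymp n^{2d-1}\asymp a_n/\sqrt n$. Since $(M_n^{(1)}+B_n)/a_n$ is bounded in $L^2$, the limit $W^{-1}\Xi$ has strictly negative mean.

Conditionally on the data, (16) is a weighted sum of independent centred exponentials, whatever the value of its first factor. Its fourth moment is at most nine times its squared variance. By the Paley–Zygmund inequality, any tight sequence of such sums has bounded variances. Every weak limit of such sums therefore has mean zero. Hence $L^{\rm KP}/a_n$ cannot converge conditionally to $W^{-1}\Xi$. ∎

## References

[Bh] R. Bhatia, *Matrix Analysis*, Springer, 1997.

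[BNB] S. Bera, D. J. Nordman, S. Bandyopadhyay, Frequency domain resampling for gridded spatial data, arXiv:2504.19337.

[BT] S. Bai, M. S. Taqqu, On the validity of resampling methods under long memory, *Ann. Statist.* 45 (2017).

[CD] W. W. Chen, R. S. Deo, Estimation of mis-specified long memory models, *J. Econometrics* 134 (2006).

[dJ] P. de Jong, A central limit theorem for generalized quadratic forms, *Probab. Theory Related Fields* 75 (1987).

[GK] L. Giraitis, H. L. Koul, On asymptotic distributions of weighted sums of periodograms, *Bernoulli* 19 (2013).

[Ha] E. J. Hannan, The asymptotic theory of linear time-series models, *J. Appl. Probab.* 10 (1973).

[HB] C. M. Hurvich, K. I. Beltrão, Asymptotics for the low-frequency ordinates of the periodogram of a long-memory time series, *J. Time Series Anal.* 14 (1993).

[HH] P. Hall, J. L. Horowitz, Bootstrap critical values for tests based on generalized-method-of-moments estimators, *Econometrica* 64 (1996).

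[Hi] J. Hidalgo, Bootstrap long memory processes in the frequency domain, *Ann. Statist.* 49 (2021).

[KN] Y. M. Kim, D. J. Nordman, A frequency domain bootstrap for Whittle estimation under long-range dependence, *J. Multivariate Anal.* 115 (2013).

[KP] J.-P. Kreiss, E. Paparoditis, Bootstrapping Whittle estimators, arXiv:2107.11270; *Biometrika* 110 (2023). Numbering and the algorithm refer to the arXiv version.

[LW] W. Liu, W. B. Wu, Asymptotics of spectral density estimates, *Econometric Theory* 26 (2010).

[MNP] G. M. Martin, K. Nadarajah, D. S. Poskitt, Issues in the estimation of mis-specified models of fractionally integrated processes, *J. Econometrics* 215 (2020).

[MPK] M. Meyer, E. Paparoditis, J.-P. Kreiss, Extending the validity of frequency domain bootstrap methods to general stationary processes, *Ann. Statist.* 48 (2020).

[RKP] D. Rademacher, J.-P. Kreiss, E. Paparoditis, Frequency domain bootstrap for functional time series, arXiv:2608.25765.

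[Ro] P. M. Robinson, Semiparametric analysis of long-memory time series, *Ann. Statist.* 22 (1994).

[Sh] X. Shao, Nonstationarity-extended Whittle estimation, *Econometric Theory* 26 (2010).

[SW] X. Shao, W. B. Wu, Asymptotic spectral theory for nonlinear time series, *Ann. Statist.* 35 (2007).

[VR] C. Velasco, P. M. Robinson, Whittle pseudo-maximum likelihood estimation for nonstationary time series, *J. Amer. Statist. Assoc.* 95 (2000).

[Wu] W. B. Wu, Nonlinear system theory: another look at dependence, *Proc. Natl. Acad. Sci. USA* 102 (2005).

[YKN] H. Yu, M. S. Kaiser, D. J. Nordman, A subsampling perspective for extending the validity of state-of-the-art bootstraps in the frequency domain, *Biometrika* 110 (2023).
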